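\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\di}{\diamond}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title[Idempotent groupoids and Tarski's problem]{Idempotent groupoids\\ and Tarski's finite basis problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite basis problem, idempotent groupoid, residual bound, subdirectly
irreducible algebra, semilattice sum, prolongation, undecidability}

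\subjclass[2020]{08B05, 08B26, 03D35, 20N02}

\begin{abstract}
No algorithm decides whether a finite algebra has a finite equational base. We
consider the same question for idempotent algebras. The main result attaches to each
finite algebra of finite type a finite idempotent groupoid which is finitely based, or
inherently nonfinitely based, exactly when the algebra is. The subdirectly irreducible
members of the two generated varieties determine one another, up to three small
exceptions and the adjunction of a zero. If the algebra has a semilattice term
operation, then the groupoid may be taken commutative. It follows that Tarski's finite
basis problem, and the problem of recognizing a finite residual bound, are undecidable
for finite commutative idempotent groupoids. We also obtain such a groupoid whose
variety is residually small but not residually finite.
\end{abstract}

\maketitle

Let $A$ be a finite algebra of finite type, and $\Var(A)$ the variety it generates. The
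algebra $A$ is \emph{finitely based} if $\Var(A)$ is defined by finitely many
identities. It is \emph{inherently nonfinitely based} if it belongs to no finitely based
locally finite variety. A variety is \emph{residually small} if some cardinal bounds the
sizes of its subdirectly irreducible members, and it has a \emph{finite residual bound}
if this cardinal may be taken finite. It is \emph{residually finite} if all these members
are finite. Tarski's finite basis problem asks for an algorithm deciding whether $A$ is
finitely based. McKenzie \cite{M96c} proved that there is none.

This paper concerns Tarski's problem for idempotent algebras. As far as we know, that
case has remained open. Our main result (Theorem~\ref{T:main}) replaces any finite
algebra by a finite idempotent groupoid, without changing the answer to any of the
questions suggested by the definitions above. When the algebra has a semilattice term
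operation, the groupoid may be chosen commutative. In consequence
(Corollary~\ref{C:undec}), Tarski's problem is undecidable for finite algebras with a
single commutative and idempotent binary operation.

It is easy to imitate a given operation by an idempotent one with an extra argument. The
difficulty is to control the variety that results, since an idempotent operation can act
on some coordinates of a tuple while leaving the others fixed. (See
Example~\ref{Ex:naive}.) We obtain this control from two ideas which Bergman, Penza and
Romanowska \cite{BPR} used to show that certain classes of semilattice sums are
varieties. The first is to \emph{prolong} an identity: one substitutes terms containing
all the variables, so that an identity valid only on part of an algebra becomes valid
everywhere. The second is to bring finitely many elements into one block by multiplying
them together in succession. The latter device also occurs in \cite{DMMP}.

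The closest earlier result is McKenzie's reduction \cite{M84} of the finite basis problem
to groupoids. His undecidability theorems \cite{M96b, M96c, M00}, and Willard's second
solution of Tarski's problem \cite{W97}, rest on algebras which simulate Turing machines.
None of these constructions produces idempotent algebras. Idempotence often does
simplify matters. Freese and Valeriote \cite{FV09} showed that several properties of
$\Var(A)$ which are complete for exponential time in general can be tested in polynomial
time when $A$ is idempotent. Every variety of idempotent semigroups is finitely based
(see \cite{G70}). On the other hand, Je\v{z}ek \cite{J85} found three-element idempotent
groupoids with no finite base.

Section~\ref{S:background} collects the known results that we need. In
Sections~\ref{S:sorts} and~\ref{S:G} we construct the groupoid. It is a sum of bands over
a fixed groupoid with thirteen elements. The subdirectly irreducible members of its
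variety are then found in two stages. Section~\ref{S:prolong} uses prolongation to split
off a possible zero, and to embed what remains in a groupoid with two distinguished
elements. Section~\ref{S:W} identifies these groupoids and proves the main theorem.
Section~\ref{S:examples} contains applications and examples, and the paper ends with some
open problems.

For universal algebra we follow \cite{BS81} and \cite{MMT87}. For semilattice sums and
Mal'tsev products see \cite{BPR}, and for commutative idempotent groupoids see
\cite{BF15}.

\section{Background}\label{S:background}

All algebras are non-empty and of finite type. Constants are treated as constant unary
operations. A \emph{groupoid} is an algebra with one binary operation.

For a variety $\mcV$, let $\mcV^{(n)}$ be the variety defined by the identities of $\mcV$
in at most $n$ variables. An algebra lies in $\mcV^{(n)}$ precisely when its
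$n$-generated subalgebras lie in $\mcV$. If $\mcV = \Var(A)$ with $A$ finite, then each
$\mcV^{(n)}$ is finitely based, by a theorem of Birkhoff (see \cite[\S V.4]{BS81}). Hence
$A$ is finitely based if and only if $\mcV = \mcV^{(n)}$ for some $n$. Likewise, $A$ is
inherently nonfinitely based if and only if no $\mcV^{(n)}$ is locally finite.

An \emph{ideal} of a groupoid $H$ is a non-empty subset $J$ with
$JH \cup HJ \subseteq J$. Collapsing $J$ to a point defines a congruence of $H$. The
groupoid obtained from $K$ by adjoining a zero is denoted by $K^0$. The \emph{leading
variable} of a groupoid term is its leftmost variable.

A \emph{left normal band} is an idempotent semigroup satisfying $xyz = xzy$. Semilattices
and left-zero bands are examples. Two terms with the same variables and the same leading
variable are equal in every left normal band. If $K$ is a left normal band, then so is
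$K^0$. There are three subdirectly irreducible left normal bands, and each has at most
three elements (see \cite{LPP72}).

A \emph{decomposition operation} on an algebra $L$ is a homomorphism
$d\colon L^2 \to L$ satisfying
\begin{equation}\label{E:dec}
d(x,x) = x, \qquad d(d(x,z),w) = d(x,w) = d(x,d(z,w)).
\end{equation}
It determines a direct decomposition of $L$ \cite[\S4.4]{MMT87}. So if $L$ is subdirectly
irreducible, then $d$ is one of the two projections.

Our construction starts from an algebra whose operations are binary. This is arranged by
passing to a matrix power. Let $A_0$ have operations $f_1, \dots, f_m$, and let
$k \geq 2$ be at least as large as $m$ and all the arities. Regard each $f_i$ as $k$-ary.
For an algebra $B$ of the same type, let $B^{[k]}$ be the set $B^k$ with the three
operations sending $\mathbf{x}, \mathbf{y}$ to
\begin{equation*}
(x_1, y_2, \dots, y_k), \quad (x_2, \dots, x_k, x_1), \quad
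(f_1(\mathbf{x}), \dots, f_m(\mathbf{x}), x_{m+1}, \dots, x_k).
\end{equation*}

\begin{proposition}\label{P:matrix}
A finite algebra $A_0$ is finitely based, or inherently nonfinitely based, if and only if
$A_0^{[k]}$ is. Up to isomorphism, the subdirectly irreducible members of
$\Var(A_0^{[k]})$ are the algebras $B^{[k]}$ with $B$ subdirectly irreducible in
$\Var(A_0)$. Each term operation of $A_0$, applied coordinatewise, is a term operation of
$A_0^{[k]}$.
\end{proposition}

\begin{proof}
The first two operations generate all rearrangements of coordinates. Together with the
third, they generate all operations on $B^k$ whose coordinates are given by terms in the
coordinates of the arguments. Thus $B^{[k]}$ is equivalent to the $k$th matrix power of
$B$, and the following facts are standard \cite{T75, M96d}. The algebras isomorphic to
some $B^{[k]}$ form a finitely based variety. The assignment $B \mapsto B^{[k]}$ induces
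an isomorphism from the lattice of varieties of the original type onto the lattice of its
subvarieties. The algebras $B$ and $B^{[k]}$ have isomorphic congruence lattices.

The isomorphism between lattices of varieties preserves and reflects local finiteness. It
does the same for the existence of a finite base, since a subvariety of a finitely based
variety is finitely based exactly when it is dually compact in the lattice of
subvarieties.
\end{proof}

The source of undecidability is the following theorem of McKenzie and Willard.

\begin{theorem}[\cite{M96b, W97}]\label{T:MW}
From a Turing machine $T$ one can effectively construct a finite algebra $A(T)$ of finite
type, one of whose operations is a semilattice operation, with the following properties.
If $T$ halts, then $A(T)$ is finitely based and $\Var(A(T))$ has a finite residual bound.
If $T$ does not halt, then $A(T)$ is inherently nonfinitely based and $\Var(A(T))$ is not
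residually finite.
\end{theorem}

\section{A groupoid of sorts}\label{S:sorts}

Let $Z$ be the set of integers modulo $13$, with the commutative and idempotent operation
\begin{equation*}
s \di t =
\begin{cases}
-1 & \text{if } \{s,t\} = \{0,1\},\\
(s+t)/2 & \text{otherwise.}
\end{cases}
\end{equation*}
The elements of $Z$ will be called \emph{sorts}.

\begin{lemma}\label{L:Z}
The groupoid $Z$ has the following properties.
\begin{itemize}
\item[(a)] Any two distinct elements generate $Z$.
\item[(b)] Each endomorphism of $Z$ is constant or the identity.
\item[(c)] For all $s_0, r \in Z$ there are $w_1, w_2, w_3 \in Z$ such that the elements
  $s_i = s_{i-1} \di w_i$ satisfy $w_i - s_{i-1} \in \{2, \dots, 6\}$ and $s_3 = r$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\ell_c(x) = c \di x$. For $c, c' \notin \{0,1\}$, the map $\ell_c$ is a
permutation, and $\ell_c^{-1}\ell_{c'}(x) = x + c' - c$. Note that $\ell_c^{-1}$ is a
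power of $\ell_c$.

(a) Let $X$ be a subgroupoid with at least two elements. If $0, 1 \in X$, then $X$
contains $-1$ and $-1/2$. Otherwise $X$ contains two distinct elements and their
midpoint, and at most one of these three lies in $\{0,1\}$. In both cases $X$ has two
elements outside $\{0,1\}$. Hence $X$ is closed under a non-zero translation, and
$X = Z$.

(b) Every congruence is invariant under the translation $\ell_2^{-1}\ell_3$. Since $13$
is prime, $Z$ is simple. So a non-constant endomorphism $\alpha$ is an automorphism. Now
$\ell_0(1) = \ell_0(-2)$ and $\ell_1(0) = \ell_1(-3)$. Thus $0$ and $1$ are the only
elements $c$ for which $\ell_c$ is not a permutation, and $\alpha$ preserves $\{0,1\}$.
Conjugation by $\alpha$ takes $\ell_2^{-1}\ell_3$ to the translation
$\ell_{\alpha(2)}^{-1}\ell_{\alpha(3)}$. Therefore $\alpha(x+1) - \alpha(x)$ is
independent of $x$, and $\alpha$ is either the identity or $x \mapsto 1 - x$. The second
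map does not fix $0 \di 1 = -1$, so it is not an automorphism.

(c) If $d_i = w_i - s_{i-1}$ lies in $\{2, \dots, 6\}$ for each $i$, then
$s_3 = s_0 + (d_1 + d_2 + d_3)/2$. The sum $d_1 + d_2 + d_3$ takes the thirteen values
$6, \dots, 18$.
\end{proof}

The next result could be deduced from Szendrei's description \cite{S87} of idempotent
algebras without non-trivial proper subalgebras. A direct proof is short.

\begin{proposition}\label{P:idemprimal}
Every function from the set of non-constant tuples of $Z^k$ to $Z$ is the restriction of
a term operation of $Z$.
\end{proposition}

\begin{proof}
Let $\bs^1, \dots, \bs^m$ be distinct non-constant $k$-tuples. Let $R \leq Z^m$ consist
of the tuples $(t(\bs^1), \dots, t(\bs^m))$, as $t$ ranges over the $k$-ary terms. We
show that $R = Z^m$ by induction on $m$. The case $m = 1$ is Lemma~\ref{L:Z}(a). We use
two observations. By Lemma~\ref{L:Z}(c), no power of $Z$ has a proper ideal. Also, no map
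$x \mapsto x \di r$ is constant.

Let $m > 1$. For $v \in Z^{m-1}$, the fibre $R_v = \{r \mid (v,r) \in R\}$ is non-empty by
the induction hypothesis. By idempotence it is a subgroupoid, so it is a singleton or all
of $Z$. If $R_v = Z$ and $r \in R_{v'}$, then $R_{v \di v'}$ contains $Z \di r$, and hence
equals $Z$. So the set of those $v$ with $R_v = Z$ is either empty or an ideal. In the
second case we are done.

In the first case $R$ is the graph of a homomorphism $f\colon Z^{m-1} \to Z$. It is not
constant, by the case $m = 1$. Say it depends on the first coordinate. For
$v \in Z^{m-2}$, the map $f_v(x) = f(x,v)$ is an endomorphism of $Z$, and one of these
maps is the identity by Lemma~\ref{L:Z}(b). If $f_v$ is the identity, then
\begin{equation*}
f_{v \di v'}(x \di x') = x \di f_{v'}(x').
\end{equation*}
Hence $f_{v \di v'}$ is not constant, and is the identity as well. So the set of those $v$
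for which $f_v$ is the identity is an ideal, and $f$ is the first projection. Taking the
variables for $t$ gives $\bs^m = \bs^1$, a contradiction.
\end{proof}

\section{The groupoids $G(B)$}\label{S:G}

Until Theorem~\ref{T:main}, fix a type $\Omega$ consisting of thirteen binary operation
symbols $g_s$, for $s \in Z$. Fix a finite $\Omega$-algebra $A$, and an $\Omega$-term
$x \wedge y$ such that $(A, \wedge)$ is a left normal band. One may always take
$x \wedge y = x$. Let $\mcU$ be the variety of all $\Omega$-algebras in which $\wedge$ is
a left normal band operation.

\begin{definition}\label{D:G}
For $B \in \mcU$, let $G(B)$ be the groupoid on $Z \times B$ with multiplication
$(s,b)(t,c) = (s \di t, \gamma_{s,t}(b,c))$, where
\begin{equation*}
\gamma_{s,t}(b,c) =
\begin{cases}
b \wedge c & \text{if } t = s,\\
g_s(b,c) & \text{if } t = s+1,\\
g_t(c,b) & \text{if } s = t+1,\\
b & \text{if } t - s \in \{2, \dots, 6\},\\
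c & \text{if } s - t \in \{2, \dots, 6\}.
\end{cases}
\end{equation*}
The element $(s,b)$ has \emph{sort} $s$ and \emph{value} $b$. A tuple of elements is
\emph{pure} if its entries all have the same sort, and \emph{mixed} otherwise.
\end{definition}

The groupoid $G(B)$ is idempotent, and it is commutative if $\wedge$ is. It is a sum over
$Z$ of the left normal bands $\{s\} \times B$. So two terms with the same variables and
the same leading variable agree on all pure tuples. Put
\begin{equation*}
\mcV = \Var(A) \qquad \text{and} \qquad \mcW = \Var(G(A)).
\end{equation*}

For each $k$-ary groupoid term $t$ and each $\bs \in Z^k$, there is a $k$-ary
$\Omega$-term $t_{\bs}$, independent of $B$, such that
\begin{equation}\label{E:value}
t\bigl((s_1,b_1), \dots, (s_k,b_k)\bigr) = \bigl(t(\bs), t_{\bs}(\bb)\bigr).
\end{equation}
On mixed tuples, both coordinates can be prescribed freely.

\begin{lemma}\label{L:terms}
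Let $k \geq 2$ and $1 \leq j \leq k$. For each non-constant $\bs \in Z^k$, let a sort
$r(\bs)$ and a $k$-ary $\Omega$-term $q_{\bs}$ be given. Then there is a groupoid term $t$
containing precisely the variables $x_1, \dots, x_k$, with leading variable $x_j$, such
that $t(\bs) = r(\bs)$ and $t_{\bs} = q_{\bs}$ for all non-constant $\bs$.
\end{lemma}

\begin{proof}
Say that $t$ \emph{realizes} the family $(q_{\bs})$ if $t_{\bs} = q_{\bs}$ for all
non-constant $\bs$.

First, the sorts $t(\bs)$ may be changed at will. Indeed, for each non-constant $\bs$,
apply Lemma~\ref{L:Z}(c) to the initial sort $t(\bs)$ and the desired final sort. By
Proposition~\ref{P:idemprimal}, the resulting sorts are the values at $\bs$ of three terms
$w_1, w_2, w_3$. The term $((t w_1) w_2) w_3$ has the desired sorts. It realizes the same
family as $t$, and has the same leading variable.

Next, let $t$ and $t'$ realize $(q_{\bs})$ and $(q'_{\bs})$. For each $\bs$, let
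$h_{\bs}$ be a basic operation of $\Omega$ or one of the two binary projections. Each of
these has the form $\gamma_{s,s'}$. So after changing the sorts of $t$ and $t'$, the
product $t t'$ realizes $(h_{\bs}(q_{\bs}, q'_{\bs}))$. Starting from the variables and
using projections, we realize every family of variables. By induction on the largest
depth of the $q_{\bs}$, we realize every family.

Finally, let $t'$ realize the given family, and let $t$ be a term with leading variable
$x_j$ containing all the variables. Combine $t$ and $t'$ as above, using the second
projection throughout, and then change the sorts to $r(\bs)$.
\end{proof}

Here are three uses of Lemma~\ref{L:terms}. There are terms $\lambda_r$, $\hat g$ and
$u_s$, for $r, s \in Z$ and $g \in \Omega$, with two additional variables $a$ and $y$ that
we suppress, which behave as follows whenever $a$ and $y$ have different sorts:
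\begin{equation}\label{E:tools}
\begin{gathered}
\lambda_r\bigl((s,b)\bigr) = (r,b), \qquad
\hat g\bigl((s,b),(t,c)\bigr) = (0, g(b,c)),\\
u_s(x,z,w) =
\begin{cases}
x & \text{if $w$ has sort $s$,}\\
z & \text{otherwise.}
\end{cases}
\end{gathered}
\end{equation}
For an $\Omega$-term $q$, let $\hat q$ be obtained by replacing each $g$ with $\hat g$.

\begin{proposition}\label{P:G}
Let $B \in \mcU$ and $n \geq 3$.
\begin{itemize}
\item[(a)] If $B \in \mcV^{(n)}$, then $G(B) \in \mcW^{(n)}$. Moreover, $G(B) \in \mcW$ if
  and only if $B \in \mcV$.
\item[(b)] A subgroupoid of $G(B)$ either lies within one sort, or equals $G(B')$ for a
  subalgebra $B'$ of $B$.
\item[(c)] The groupoid $G(B)$ is subdirectly irreducible if and only if $B$ is
  subdirectly irreducible or trivial.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{E:value}, an identity $t = t'$ holds in $G(B)$ precisely when it holds in
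$Z$ and all the identities $t_{\bs} = t'_{\bs}$ hold in $B$. This gives the first
assertion, and shows that $B \in \mcV$ implies $G(B) \in \mcW$. Conversely, let $q = q'$
be an identity of $\mcV$, written in $k \geq 2$ variables. Apply Lemma~\ref{L:terms} to
the constant families $(q)$ and $(q')$, with the same sorts and the same leading variable.
The resulting identity $t = t'$ holds in $G(A)$, on mixed tuples as well as pure ones. If
it holds in $G(B)$, then $q = q'$ holds in $B$.

(b) A subgroupoid containing elements $a, y$ of different sorts is closed under the
operations $\lambda_r$ and $\hat g$. So it equals $Z \times B'$ for a subalgebra $B'$.

(c) Choose $a, y \in G(B)$ of different sorts, so that the operations \eqref{E:tools} are
polynomials. Suppose that a congruence relates an element $w$ of sort $s$ to an element
$w'$ of another sort. Then it relates $x = u_s(x,z,w)$ to $z = u_s(x,z,w')$ for all $x$
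and $z$. For any other congruence, the operations $\lambda_r$ and $\hat g$ show that it
has the form $\{((s,b),(s,c)) \mid s \in Z,\ (b,c) \in \beta\}$ for a congruence $\beta$
of $B$. Each relation of this form is a congruence. Thus the congruence lattice of $G(B)$
is that of $B$ with a new top element.
\end{proof}

\section{Prolongation and semilattice decompositions in $\mcW^{(n+2)}$}\label{S:prolong}

The operations \eqref{E:tools} are useful only when their parameters have different sorts.
An abstract member of $\mcW$ need not come with such parameters. In this section we
provide a substitute. Throughout, $n \geq 5$.

For $a = (s,b)$ in $G(A)$, put $a^+ = (s+1, b)$. By Lemma~\ref{L:terms}, there are two
terms in the variables $a, y, x$, which we write as $y * x$ and $\varphi_y(x)$, such that
on mixed triples
\begin{equation*}
y * x = a^+ \qquad \text{and} \qquad \varphi_y(x) = x.
\end{equation*}
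We choose the leading variable of $y * x$ to be $a$, and that of $\varphi_y(x)$ to be $x$.
The variable $a$ is again suppressed. Since $a$ and $a^+$ have different sorts,
\begin{equation}\label{E:plus}
a^+ * x = x * a^+ = a^+ \qquad \text{and} \qquad \varphi_{a^+}(x) = x
\end{equation}
for all $x \in G(A)$. It follows that a $*$-product of two or more elements, however
bracketed, equals $a^+$ unless all the factors have the sort of $a$.

\begin{lemma}\label{L:ids}
The following identities hold in $\mcW^{(n+2)}$:
\begin{gather}
y * x = x * y, \quad (y * x) * z = y * (x * z), \quad y * x * x = y * x, \label{E:sl}\\
y * x * z * (xz) = y * x * z, \label{E:prod}\\
\varphi_{y * z}\varphi_z\varphi_y(a) = \varphi_z\varphi_y(a), \label{E:join}\\
\varphi_{y * x * z}\varphi_{y * (xz)}(a) = \varphi_{y * (xz)}(a). \label{E:factor}
\end{gather}
\end{lemma}

\begin{proof}
Each identity has at most four variables, so it suffices to check it in $G(A)$. The two
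sides have the same variables and the leading variable $a$, so they agree on pure tuples.
On a mixed tuple, both sides of \eqref{E:sl} and \eqref{E:prod} equal $a^+$. So do the
outer subscripts $y * z$ in \eqref{E:join} and $y * x * z$ in \eqref{E:factor}, and then
\eqref{E:plus} applies.
\end{proof}

The following definition adapts the prolongation of \cite{BPR}.

\begin{definition}\label{D:prolong}
Consider an equation $p = q$ between groupoid terms in the variables
$a, y, x_1, \dots, x_n$. It is \emph{valid at $a^+$} if it holds in $G(A)$ whenever
$y = a^+$. It is \emph{admissible} if it is valid at $a^+$, both sides contain $y$, and
both sides have the same leading variable. Its \emph{prolongation} is obtained by
substituting $y * x_1 * \dots * x_n$ for $y$.
\end{definition}

\begin{lemma}\label{L:prolong}
The prolongation of an admissible equation holds in $\mcW^{(n+2)}$.
\end{lemma}

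\begin{proof}
Again we check it in $G(A)$. If $(a, y, x_1, \dots, x_n)$ is mixed, then the substituted
element is $a^+$, and the equation holds by assumption. On pure tuples it holds because
the two sides of the prolongation contain all the variables and have the same leading
variable.
\end{proof}

\begin{definition}
Let $H \in \mcW^{(n+2)}$ and $a \in H$. An element $y \in H$ is a \emph{control} for $a$
if $\varphi_y(a) = a$. It \emph{covers} $x \in H$ if $y * x = y$. Let $K_a$ be the set of
elements of $H$ covered by some control for $a$.
\end{definition}

\begin{lemma}\label{L:K}
Let $H \in \mcW^{(n+2)}$ and $a \in H$.
\begin{itemize}
\item[(a)] The set $K_a$ contains $a$. Any finitely many elements of $K_a$ are covered by
  a single control.
\item[(b)] If $y$ covers $x$ and $z$, then it covers $xz$. Moreover, $xz \in K_a$ if and
  only if $x \in K_a$ and $z \in K_a$.
\item[(c)] If $x \in K_a$, then $a$ lies in the ideal of $H$ generated by $x$.
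\end{itemize}
\end{lemma}

\begin{proof}
(a) By idempotence, $a$ is a control covering $a$. If $y$ and $z$ are controls, then so is
$y * z$, by \eqref{E:join}. By \eqref{E:sl}, it covers everything covered by $y$ or by
$z$. Now multiply the finitely many controls in succession.

(b) If $y$ covers $x$ and $z$, then \eqref{E:prod} gives
\begin{equation*}
y * (xz) = y * x * z * (xz) = y * x * z = y.
\end{equation*}
Together with (a), this shows that $K_a$ is a subgroupoid. Conversely, let a control $y$
cover $xz$. Then $\varphi_{y * (xz)}(a) = a$, so $y * x * z$ is a control by
\eqref{E:factor}. It covers $x$ and $z$ by \eqref{E:sl}.

(c) If a control $y$ covers $x$, then $a = \varphi_{y * x}(a)$. The right-hand side is the
value of a term in which $x$ occurs.
\end{proof}

By (b), either $H = K_a$, or $H$ is a semilattice sum of the subgroupoid $K_a$ and the
ideal $H \setminus K_a$.

\begin{definition}\label{D:controlled}
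A groupoid $L$ with distinguished elements $a$ and $y$ is \emph{controlled} if, for these
values of $a$ and $y$ and all $x_1, \dots, x_n \in L$, it satisfies each equation which is
valid at $a^+$ and has the same leading variable on both sides.
\end{definition}

\begin{proposition}\label{P:embed}
Let $H \in \mcW^{(n+2)}$ be subdirectly irreducible, with more than two elements. Then
$H = K$ or $H = K^0$, where $K$ is subdirectly irreducible and embeds in a subdirectly
irreducible controlled groupoid.
\end{proposition}

\begin{proof}
Let $a \neq b$ be elements identified by every non-trivial congruence of $H$, and put
$K = K_a$. If $b \notin K$, then the congruence with classes $K$ and $H \setminus K$
separates $a$ from $b$. It is then trivial, contrary to $|H| > 2$. So $b \in K$, and
similarly $a \in K_b$. Collapsing $H \setminus K$ to a point does not identify $a$ with
$b$, so $H = K$ or $H = K^0$. Every congruence of $K$ extends to $H$. Hence every
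non-trivial congruence of $K$ identifies $a$ with $b$, and $K$ is subdirectly irreducible.

By Lemma~\ref{L:K}(a) and compactness, some elementary extension $H'$ of $H$ contains a
control $y$ for $a$ which covers every element of $K$. Let $M$ be the set of elements of
$H'$ covered by $y$. It contains $K$, and is a subgroupoid by Lemma~\ref{L:K}(b). It also
contains $y$, since $y * y = a * y * y = a * y = y$.

For $x_1, \dots, x_n \in M$ we have $y * x_1 * \dots * x_n = y$. Thus by
Lemma~\ref{L:prolong}, every admissible equation holds for these elements. Write
$\varphi = \varphi_y$. By \eqref{E:plus}, the following equations are admissible:
\begin{gather*}
\varphi(xz) = \varphi(x)\varphi(z), \qquad \varphi(\varphi(x)) = \varphi(x),\\
\varphi(\varphi(x)z) = \varphi(x)z, \qquad \varphi(z\varphi(x)) = z\varphi(x).
\end{gather*}
So $\varphi$ is an endomorphism of $M$. Its image $L$ is its set of fixed points, and is
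an ideal of $M$.

Since $y$ is a control, $a \in L$. Hence $y = y * a \in L$. Since $a \in K_b$,
Lemma~\ref{L:K}(c) shows that $b$ is obtained from $a$ by a sequence of multiplications in
$H$. As $b \in K$, all the multipliers lie in $K$, by Lemma~\ref{L:K}(b). Hence $b \in L$.
Thus $\varphi$ separates $a$ from $b$, and so it embeds $K$ in $L$.

Suppose that $p = q$ is valid at $a^+$ and that its sides have the same leading variable.
Then $\varphi(p) = \varphi(q)$ is admissible. As $\varphi$ is the identity on $L$, the
equation $p = q$ holds in $L$. So $L$ is controlled, and so is each of its quotients.
Choose a subdirectly irreducible quotient of $L$ in which $a$ and $b$ remain distinct.
Then $K$ embeds in this quotient.
\end{proof}

\section{The variety $\mcW$}\label{S:W}

We continue to assume that $n \geq 5$.

\begin{proposition}\label{P:controlled}
A subdirectly irreducible controlled groupoid is a left-zero band, or is isomorphic to
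$G(B)$ for some $B \in \mcV^{(n)}$.
\end{proposition}

\begin{proof}
Let $L$ be such a groupoid, with distinguished elements $a$ and $y$. All suppressed
variables are given these values.

We first remove the condition on leading variables. By Lemma~\ref{L:terms}, there is a
term $d(x,z)$ in $a, y, x, z$, with leading variable $z$, which takes the value $x$ on
mixed tuples. The equations \eqref{E:dec} and
\begin{equation*}
d(xx', zz') = d(x,z)\,d(x',z')
\end{equation*}
are valid at $a^+$, and in each of them the two sides have the same leading variable. So
$d$ is a decomposition operation on $L$, and hence a projection.

The equation $d(x', xz) = d(x', x)$ holds in $L$ for the same reason. If $d$ is the second
projection, it says that $L$ is a left-zero band. So assume that $d$ is the first
projection. If $p = q$ is valid at $a^+$, then so is $d(p,a) = d(q,a)$, and both sides of
the latter equation have leading variable $a$. Therefore
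\begin{equation}\label{E:all}
\text{every equation in $a, y, x_1, \dots, x_n$ which is valid at $a^+$ holds in $L$.}
\end{equation}

We next recover the sorts. For fixed $w$, the operation $u_s(x,z,w)$ of \eqref{E:tools} is
a projection on $G(A)$ when $y = a^+$. The equations saying that it is a decomposition
operation have at most five variables besides $a$ and $y$. So by \eqref{E:all}, it is a
decomposition operation on $L$ for each $w \in L$, and hence a projection. Say that $w$
has \emph{sort $s$} if it is the first projection. By \eqref{E:all}, $L$ satisfies
\begin{gather*}
u_s(u_t(x,z,w), z, w) = z \qquad (s \neq t),\\
u_0(x, u_1(x, \dots, u_{12}(x,z,w), \dots, w), w) = x.
\end{gather*}
Since $L$ is non-trivial, each of its elements has exactly one sort.

This allows us to strengthen \eqref{E:all}. Suppose that $p = q$ holds in $G(A)$ whenever
$y = a^+$ and $x_1, \dots, x_k$ have sorts $s_1, \dots, s_k$, where $k \leq n$. Then
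\begin{equation*}
u_{s_1}(\dots u_{s_k}(p, q, x_k) \dots, q, x_1) = q
\end{equation*}
is valid at $a^+$. Hence $p = q$ holds in $L$ whenever $x_1, \dots, x_k$ have these sorts.
We call this \emph{transfer}.

Since $u_r(v, v', \lambda_r(x)) = v$ is valid at $a^+$, each element $\lambda_r(x)$ of $L$
has sort $r$. In the same way, each $\hat g(x,z)$ has sort $0$. So the elements of $L$ of
sort $0$ form an $\Omega$-algebra $B$ under the operations $\hat g$. If $q = q'$ is an
identity of $\mcV$ in at most $n$ variables, then $\hat q = \hat q'$ holds in $G(A)$ when
$y = a^+$ and the arguments have sort $0$. By transfer it holds in $B$. Thus
$B \in \mcV^{(n)}$, and in particular $B \in \mcU$.

Define $\psi\colon G(B) \to L$ by $\psi(r,x) = \lambda_r(x)$. By transfer,
$\lambda_0\lambda_r(x) = x$ if $x$ has sort $0$, and $\lambda_r\lambda_0(w) = w$ if $w$
has sort $r$. So $\psi$ is a bijection. By transfer once more,
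\begin{equation*}
\lambda_s(x)\,\lambda_t(z) = \lambda_{s \di t}\bigl(\hat\gamma_{s,t}(x,z)\bigr)
\end{equation*}
for all $x, z \in B$. So $\psi$ is an isomorphism.
\end{proof}

\begin{theorem}\label{T:SI}
Each subdirectly irreducible member of $\mcW^{(n+2)}$ either has at most three elements,
or is isomorphic to $G(B)$ or $G(B)^0$, where $B \in \mcV^{(n)}$ is subdirectly
irreducible or trivial.
\end{theorem}

\begin{proof}
Let $H$ be such a member, with more than three elements, and let $K$ be as in
Proposition~\ref{P:embed}. If $K$ were a left normal band, then $H$ would be a subdirectly
irreducible left normal band, and so would have at most three elements. Hence by
Propositions~\ref{P:controlled} and~\ref{P:G}(b), we have $K \cong G(B)$ for some
$B \in \mcV^{(n)}$. Since $K$ is subdirectly irreducible, Proposition~\ref{P:G}(c)
completes the proof.
\end{proof}

\begin{corollary}\label{C:base}
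The groupoid $G(A)$ is finitely based if and only if $A$ is. It is inherently nonfinitely
based if and only if $A$ is.
\end{corollary}

\begin{proof}
Suppose that $\mcV = \mcV^{(n)}$, and let $H \in \mcW^{(n+2)}$ be subdirectly irreducible.
If $|H| \leq 3$, then $H$ is $3$-generated, so $H \in \mcW$. Otherwise $H$ is $G(B)$ or
$G(B)^0$ with $B \in \mcV$, and $G(B) \in \mcW$ by Proposition~\ref{P:G}(a). If
$H = G(B)^0$, then $H$ has a two-element subsemilattice $S$. This lies in $\mcW$, and $H$
is a homomorphic image of $G(B) \times S$. In all cases $H \in \mcW$. Hence
$\mcW = \mcW^{(n+2)}$.

Conversely, suppose that $\mcW = \mcW^{(n)}$, and let $B \in \mcV^{(n)}$. By
Proposition~\ref{P:G}(a), we have $G(B) \in \mcW$, and then $B \in \mcV$. Hence
$\mcV = \mcV^{(n)}$.

Now suppose that $\mcV^{(n)}$ is locally finite. If $G(B)$ or $G(B)^0$ is $m$-generated,
then so is $B$. So by Theorem~\ref{T:SI}, the $m$-generated subdirectly irreducible
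members of $\mcW^{(n+2)}$ have bounded finite size, for each $m$. Therefore $\mcW^{(n+2)}$
is locally finite. Conversely, let $B \in \mcV^{(n)}$ be infinite and generated by a
finite set $X$. Then $G(B) \in \mcW^{(n)}$ is infinite, and is generated by $Z \times X$,
by Proposition~\ref{P:G}(b). So $\mcW^{(n)}$ is not locally finite.
\end{proof}

\begin{theorem}\label{T:main}
From a finite algebra $A_0$ of finite type one can effectively construct a finite
idempotent groupoid $G$ with the following properties.
\begin{itemize}
\item[(a)] The groupoid $G$ is finitely based if and only if $A_0$ is.
\item[(b)] The groupoid $G$ is inherently nonfinitely based if and only if $A_0$ is.
\item[(c)] The same infinite cardinals occur as sizes of subdirectly irreducible algebras
  in $\Var(G)$ and in $\Var(A_0)$. The sizes of the finite subdirectly irreducible
  algebras are bounded in one of these varieties if and only if they are bounded in the
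  other.
\end{itemize}
One may take $G$ to be a sum of left-zero bands over $Z$. If a semilattice term operation
of $A_0$ is given, then one may instead take $G$ to be commutative, and a sum of
semilattices over $Z$.
\end{theorem}

\begin{proof}
Form the algebra $A_0^{[k]}$ of Proposition~\ref{P:matrix}. Regard its three operations as
binary, and list them with repetitions as $g_s$, for $s \in Z$. Call the result $A$. Let
$\wedge$ be the first projection, or the given semilattice operation applied
coordinatewise. Put $G = G(A)$.

Parts (a) and (b) follow from Proposition~\ref{P:matrix} and Corollary~\ref{C:base}. By
Proposition~\ref{P:G}, each subdirectly irreducible $B \in \Var(A)$ gives a subdirectly
irreducible $G(B) \in \Var(G)$, of size $13|B|$. Conversely, by Theorem~\ref{T:SI} and
Proposition~\ref{P:G}(a), each subdirectly irreducible member of $\Var(G)$ with more than
fourteen elements has size $13|B|$ or $13|B| + 1$ for such an algebra $B$. Together with
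Proposition~\ref{P:matrix}, this proves (c).
\end{proof}

\section{Applications and examples}\label{S:examples}

We begin with the solution of Tarski's problem for idempotent algebras.

\begin{corollary}\label{C:undec}
Each of the following properties of a finite commutative idempotent groupoid $G$ is
undecidable:
\begin{itemize}
\item[(a)] $G$ is finitely based;
\item[(b)] $G$ is inherently nonfinitely based;
\item[(c)] $\Var(G)$ has a finite residual bound;
\item[(d)] $\Var(G)$ is residually finite.
\end{itemize}
\end{corollary}

\begin{proof}
Apply the commutative form of Theorem~\ref{T:main} to the algebra $A(T)$ of
Theorem~\ref{T:MW}. If $T$ halts, then (a), (c) and (d) hold and (b) fails. If $T$ does
not halt, then (b) holds and the other three fail.
\end{proof}

The groupoids in this proof have a semilattice term operation. Indeed,
Lemma~\ref{L:terms} provides a binary term sending a mixed pair $(s,b), (t,c)$ to
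$(0, b \wedge c)$. On a pure pair it gives $(s, b \wedge c)$. This is the direct product
of a flat semilattice on $Z$ with $(A, \wedge)$. So the four properties remain undecidable
under this further restriction.

\begin{example}[\textbf{Residual smallness}]
McKenzie \cite{M00} proved that one cannot decide whether a finite algebra of finite type
generates a residually small variety. By Theorem~\ref{T:main}(c), the problem stays
undecidable for finite idempotent groupoids.
\end{example}

\begin{example}[\textbf{The RS conjecture}]
The conjecture that a finitely generated residually small variety has a finite residual
bound was refuted by McKenzie \cite{M96a}. One of his examples is a finite algebra of
finite type with a semilattice operation, whose variety has a countably infinite
subdirectly irreducible member and no uncountable one. By Theorem~\ref{T:main}, some
finite commutative idempotent groupoid has the same property. Thus the conjecture fails
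for idempotent algebras as well.
\end{example}

\begin{example}[\textbf{Park's conjecture}]
Park's conjecture asserts that a finite algebra of finite type is finitely based whenever
its variety has a finite residual bound (see \cite{KSW16}). By
Theorem~\ref{T:main}(a),(c), it is equivalent to its restriction to idempotent groupoids.
\end{example}

The last example shows why a simpler imitation of arbitrary operations by idempotent ones
does not serve.

\begin{example}[\textbf{Flat algebras}]\label{Ex:naive}
Let $C = \{0, b, c, e\}$ be the semilattice in which the meet of any two distinct elements
is $0$. To imitate the unary operation sending $b$ to $c$, add a binary operation with
$f(b,e) = c$, with $f(x,x) = x$, and with all other values $0$. In $C^k$, let $x_i$ have
$c$ in its first $i$ coordinates and $b$ elsewhere. Let $y_i$ be obtained from $x_i$ by
putting $e$ in coordinate $i$. Then $f(x_{i-1}, y_i) = x_i$.

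Collapsing all tuples with a zero coordinate defines a congruence of $C^k$. Extend it to a
congruence $\theta$ maximal among those separating $x_k$ from the zero tuple. Then
$C^k/\theta$ is subdirectly irreducible. If $x_i \mathrel{\theta} x_j$ with $i \neq j$,
then $x_i \mathrel{\theta} x_i \wedge x_j \mathrel{\theta} 0$. Repeated application of $f$
gives $x_k \mathrel{\theta} 0$, which is false. So $C^k/\theta$ has more than $k$
elements, and $\Var(C)$ has no finite residual bound.

The cause is that the parameters $y_i$ act on one coordinate at a time. In a controlled
groupoid, a parameter with different sorts in different coordinates yields a direct
decomposition through one of the terms $u_s$. It therefore cannot occur in a subdirectly
irreducible one.
\end{example}

\section{Concluding remarks and the problem of smaller classes}

The passage from associative to arbitrary idempotent groupoids is a sharp one. Every
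finite band is finitely based \cite{G70}. By Theorem~\ref{T:main}, finite sums of
left-zero bands over the single groupoid $Z$ already carry the whole finite basis problem.
Since our groupoids are not associative, the method says nothing about Tarski's problem
for semigroups.

The construction depends on the freedom, given by Lemma~\ref{L:terms}, to move a value
from any sort to any other. This is unavailable if the groupoid of sorts has a
two-element subgroupoid. Two well-known classes of idempotent algebras are thereby
excluded.

\begin{problem}
Is Tarski's problem decidable for finite commutative idempotent groupoids satisfying
$x(xy) = xy$?
\end{problem}

\begin{problem}
Is Tarski's problem decidable for finite conservative algebras, that is, finite algebras
in which every subset is a subuniverse?
\end{problem}

\end{document}
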